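\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Online Metric Facility Location with Hard Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study online metric facility location when each of $m$
facilities has its own opening cost and its own hard capacity. Each of
$n$ clients must be assigned on arrival, and no client is ever moved.
The problem contains both online facility location and online metric
matching. To our knowledge, no polylogarithmic competitive ratio was
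known for it in either adversarial or random order.

We prove that the optimal ratio in random order is $\Theta(\log n)$.
In adversarial order we obtain $O(\log^2 m+\log n)$, which matches the
best known bound for the matching special case up to the additive term.
Both results extend to arbitrary nondecreasing load-dependent facility
costs. When $B$ adversarial batches arrive in random order and opening
costs are uniform, the optimal ratio is $\Theta(\log B)$. If the
algorithm may double the capacities, the two random-order ratios drop
to their uncapacitated values. All algorithms run in polynomial time
and know neither $n$ nor $B$.
\end{abstract}

\section{Introduction}

In online metric facility location~\cite{Mey01}, clients appear in a
metric space and must be connected at once to open facilities. The goal
is to minimize opening costs plus connection distances. The dependence
on the arrival order is now well understood. The optimal ratio is
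constant in random order~\cite{Mey01} and $\Theta(\log n/\log\log n)$
in adversarial order~\cite{Fot08}. Grandoni, Leonardi and
Russo~\cite{GLR26} recently showed that it is
\begin{equation}\label{eq:beta}
 \Theta(\beta),\qquad
 \beta=\min\bigl\{\log(B+1),\sqrt{\log(n-B+2)}\bigr\},
\end{equation}
when $B$ adversarial batches arrive in random order.

All these results let one facility serve any number of clients. We
remove that assumption. With \emph{hard capacities}, facility $i$ can
be opened only once and can serve at most $u_i$ clients. This is the
classical harder version of facility location. Offline, it has had
constant-factor approximations since 2001~\cite{PTW01}. Online, even
the case of zero opening costs and unit capacities is a well-studied
problem, namely online metric matching.

The techniques for the two special cases conflict. Analyses of facility
location rely on an open facility remaining useful forever, whereas a
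capacitated facility fills up. Matching algorithms protect themselves
by spreading clients over many servers, whereas here each new facility
must be paid for. We show that the conflict can be resolved at
essentially no cost beyond that of matching.

\subsection{Our results and techniques}

\noindent\textbf{Theorem (Informal version of Theorems~\ref{thm:ro},
\ref{thm:batch}, \ref{thm:adv} and~\ref{thm:lower}).}
\emph{For $m$ facilities with arbitrary hard capacities:}
\begin{enumerate}[label=(\roman*)]
\item \emph{In random order, with arbitrary opening costs, the optimal
competitive ratio is $\Theta(\log n)$. With doubled capacities it is
$\Theta(1)$.}
\item \emph{In batched random order, with uniform opening costs, it is
$\Theta(\log B)$ for every $n\ge B$. With doubled capacities it is
$\Theta(\beta)$.}
\item \emph{In adversarial order, with arbitrary opening costs, there is
an $O(\log^2m+\log n)$-competitive algorithm. On hierarchically
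separated trees (HSTs) its ratio is $O(\log m+\log n)$, which is optimal
when $n$ is polynomial in $m$.}
\end{enumerate}

The logarithmic bounds in (i) and (iii) also hold for \emph{universal}
facility location~\cite{MP03}, where each facility charges an arbitrary
nondecreasing function of its load (Observation~\ref{obs:universal}).
Two questions remain. We do not extend (ii) to nonuniform costs. We
also leave the gap between $\log m$ and $\log^2m$ in (iii), which is
open already for matching.

\paragraph{Random order.} The algorithm has three ingredients.\medskip

\noindent$\rhd$ \textbf{Anchors.} Instead of buying a facility, we buy
an \emph{anchor}: a point $y$ together with a cost limit $\varphi$. The
anchor sends clients to the nearest facility of cost at most $\varphi$
that still has room. After adding $f_i/u_i$ to all distances to
facility $i$, every facility that fills up is paid for by its own
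clients. An anchor therefore costs $\varphi$ only once, however many
facilities it consumes. Unlike a facility, it never disappears.\medskip

\noindent$\rhd$ \textbf{Serving half of the clients.} We serve clients
greedily through anchors and create anchors by a lottery in the style
of Meyerson. Greedy choices displace future clients, and these errors
compound. We show that they compound only by a constant factor while
half of the remaining clients arrive (Lemma~\ref{lem:half}).\medskip

\noindent$\rhd$ \textbf{Restarts.} When the errors become large, we
recompute an offline solution and continue as though it had been our
assignment. The pretence costs $O(\OPT)$ and moves no client. A
backward stopping argument bounds the cost of all restarts without
knowledge of $n$ (Lemma~\ref{lem:phases}). For batches we use the same
scheme, with anchors supplied by the algorithm of~\cite{GLR26}.

\paragraph{Adversarial order.} We embed the facilities into a tree and
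let clients evict one another by level, following Bansal, Buchbinder,
Gupta and Naor~\cite{BBGN14}. We add two rules. First, a tree node may
use only facilities whose cost is justified by the traffic that has
reached it. Second, it fills these facilities one at a time in a random
order. The first rule controls how many clients travel up the tree. The
second leaves few facilities partly used, while keeping evictions rare.

\paragraph{Lower bounds.} The logarithmic lower bounds come from the
standard matching instance~\cite{MNP06,Rag16}, which we include for
completeness. The lower bound with doubled capacities is that
of~\cite{GLR26}.

\subsection{Related work}

\paragraph{Capacitated facility location.} P\'al, Tardos and
Wexler~\cite{PTW01} gave the first constant approximation for
nonuniform hard capacities. Later work gave a factor
$5+\varepsilon$~\cite{BGG12} and an LP-based algorithm~\cite{ASS17}.
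Mahdian and P\'al~\cite{MP03} handled general load-dependent costs.
Adding $f_i/u_i$ to the distances is a standard device for soft
capacities~\cite{JV01}.

\paragraph{Online facility location.} The constants in random order
were improved in~\cite{KNR23,HJ26,PT26}, all without capacities. The
batched model is due to Gupta, Kehne and Levin~\cite{GKL22}. Cygan et
al.~\cite{CCMS18} consider a common capacity, in a model where
facilities can be opened at any client and clients may depart. Here the
facilities are fixed in advance and the total capacity can run out.
Azar et al.~\cite{ABFP13} give polylogarithmic guarantees for a
nonmetric variant in which the maximum load is approximated rather than
strictly bounded.

\paragraph{Online metric matching.} In adversarial order, deterministic
algorithms have linear ratio~\cite{KP93,KMV94}. The randomized ratio is
$\Omega(\log m)$~\cite{MNP06} and $O(\log^2m)$~\cite{BBGN14}, also when
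servers have capacities~\cite{KPS23}. Doubling the capacities gives a
constant~\cite{KP00}, as do i.i.d.\ arrivals~\cite{FMV26}.
Raghvendra~\cite{Rag16} proved the tight bound $\Theta(\log n)$ in
random order. We borrow his averaging over disjoint augmenting paths,
and Meyerson's argument that clients near an optimal facility pay for
the distant ones. None of these matching results allows opening costs.

\section{Preliminaries}

There are $m$ facilities in a metric space with distance $d$. Facility
$i$ has opening cost $f_i\ge0$ and integer capacity $u_i\ge1$, all known
in advance. An oblivious adversary fixes $n\le\sum_iu_i$ clients. In
\emph{batched random order} it also partitions them into $B$ nonempty
batches, which are shown whole, in uniformly random order.
\emph{Random order} is the case $B=n$. Assignments are irrevocable, and
we pay $f_i$ for each facility that receives a client.

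\paragraph{Notation.} We write $\OPT=\OPT_{\rm conn}+\OPT_{\rm open}$.
\emph{Doubled capacities} means that the algorithm may assign $2u_i$
clients to $i$, while the optimum is still limited to $u_i$. Facility
$i$ consists of $u_i$ \emph{slots} at its location. A
\emph{reservation} maps the arrived clients injectively to slots, and
its \emph{length} is the sum of the distances. A slot outside its image
is \emph{free}. A facility with no free slot is \emph{full}.

\begin{observation}[Load-dependent costs]\label{obs:universal}
Suppose site $i$ charges $g_i(\ell)$ for $\ell\le U_i$ clients, where
$g_i$ is nondecreasing and $g_i(0)=0$. At the loss of a factor $4$,
this reduces to hard capacities with $m\le\sum_iU_i$ facilities whose
positive opening costs are powers of two.
\end{observation}
\begin{proof}
Round the positive values of $g_i$ up to powers of two, obtaining
$\widehat g_i$. For each value $\varphi$ taken on $\{1,\dots,U_i\}$,
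put at site $i$ a facility with cost $\varphi$ and capacity
$|\{\ell\ge1:\widehat g_i(\ell)=\varphi\}|$. If the most expensive one
used has cost $\varphi$, the total load $\ell$ satisfies
$g_i(\ell)\le\varphi$. Conversely, load $\ell$ fits into the facilities
of cost at most $\widehat g_i(\ell)$. Together these cost at most
$2\widehat g_i(\ell)\le4g_i(\ell)$.
\end{proof}

For an instance that already has hard capacities, this only rounds the
costs.

\begin{observation}[Prices]\label{obs:price}
At the loss of a factor $2$, we may assume that $d(v,i)\ge f_i/u_i$ for
every client $v$ and facility $i$.
\end{observation}
\begin{proof}
Move $i$ to a new point attached to its location by an edge of length
$f_i/u_i$. The cost of any solution increases, by at most its opening
cost.
\end{proof}

Sections~\ref{sec:frame}--\ref{sec:batch} assume both observations.
Our algorithms there will sometimes change the reservation. The next
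lemma, a form of the usual way of removing reassignments from matching
algorithms~\cite{KP93,KMV94,BBGN14}, shows that this is harmless.

\begin{lemma}[Removing recourse]\label{lem:recourse}
Let $U_t$ be the set of slots reserved after batch $b_t$, with
$U_0=\varnothing$. Let $\mu_t$ be the minimum cost of a perfect matching
between $U_{t-1}\cup b_t$ and $U_t$. The clients can be assigned online
and irrevocably to slots of $\bigcup_tU_t$ at connection cost at most
$\sum_t\mu_t$.
\end{lemma}
\begin{proof}
Let $I_t$ be the set of slots really used, and let $\Phi_t$ be the
minimum cost of a perfect matching between $I_t$ and $U_t$. By the
triangle inequality, $I_{t-1}\cup b_t$ and $U_t$ have a perfect matching
of cost at most $\Phi_{t-1}+\mu_t$. By the triangle inequality again, we
may assume that it matches each slot of $I_{t-1}\cap U_t$ to itself.
The partners of the new clients then lie outside $I_{t-1}$, and we
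assign the clients to them. The remaining edges match $I_t$ to $U_t$.
So the connection cost of $b_t$ is at most $\mu_t+\Phi_{t-1}-\Phi_t$,
and the sum telescopes.
\end{proof}

\paragraph{Augmenting paths.} Fix a comparison solution $\sigma$, an
injective map from all clients to slots, with connection cost $R$ and
opening cost $F$. Given a reservation of length $W$, draw an arc from
each client to its slot under $\sigma$, and from each reserved slot to
the client holding it. All in-degrees and out-degrees are at most one.
Hence each client $v$ that has not arrived starts a path ending at a
free slot $e(v)$, and these paths are vertex-disjoint. Their lengths
$\ell(v)$ satisfy
\begin{equation}\label{eq:paths}
 d(v,e(v))\le\ell(v),\qquad \sum_{v\text{ not arrived}}\ell(v)\le R+W.
\end{equation}
Suppose $v$ arrives and reserves a free slot $s$. Another client's path
changes only if it ended at $s$, and then it continues to the old
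$e(v)$. Thus \emph{reserving free slots never creates a new endpoint}.

\section{Anchors and restarts}\label{sec:frame}

\subsection{Rules and phases}

An \emph{anchor} is a pair $(y,\varphi)$, where $y$ is a point and
$\varphi$ is one of the opening costs. Its \emph{cost} is $\varphi$.
Its \emph{list} contains the facilities with $f_i\le\varphi$, sorted by
distance from $y$ and then by index. Anchors are only bookkeeping, and
they are never deleted.

A \emph{rule} creates anchors and serves batches. On seeing a batch, it
announces a \emph{charge}. If allowed to proceed, it reserves free
slots for the batch, of total length at most the charge. We require the
rule to be \emph{orderly}: each new slot is in a facility on some
anchor's list, and all earlier facilities on that list are full once
the batch has been served.

Given a rule and a constant $C$, the \emph{algorithm with restarts}
works as follows. After each batch appears, it computes an
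$\alpha$-approximate offline solution for all clients seen so far, where
$\alpha=O(1)$~\cite{PTW01}. The \emph{budget} $Z$ is the largest cost
of these solutions so far, rounded up to a power of two if positive.
The execution is divided into \emph{phases}.
\begin{itemize}
\item If the budget is unchanged, and the charges of the current phase
including the new one total at most $CZ$, the rule serves the batch.
\item Otherwise, and for the first batch, we \emph{restart}. The
reservation is replaced by the current offline solution, which includes
the new batch. A new phase begins, with no charges.
\end{itemize}
Real assignments are made by Lemma~\ref{lem:recourse}. Let $\mathcal Z$
be the sum of the budgets of all phases, and let $\mathcal A$ be the
total cost of the anchors.

\begin{lemma}[Cost of an orderly rule]\label{lem:cost}
The algorithm with restarts pays at most $\mathcal A+3(C+1)\mathcal Z$.
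If the rule runs alone from the empty reservation, with total charge
$K$, it pays at most $\mathcal A+2K$.
\end{lemma}
\begin{proof}
In a phase with budget $Z$, the reservation has length at most
$(C+1)Z$. For a batch served by the rule, $\mu_t$ is at most its charge.
At a restart, $\mu_t$ is at most the old length plus the new length.
The connection cost is therefore at most $(2C+2)\mathcal Z$.

Facilities used by restart solutions cost at most $\mathcal Z$. Suppose
another facility $i$ is full at some time. The rule reserved all its
slots during one phase, so by Observation~\ref{obs:price} their total
length is at least $f_i$. These facilities cost at most $C\mathcal Z$.

Every other facility used was chosen through an anchor and is never
full. An anchor never gets past such a facility on its list, so it
accounts for at most one of them. They cost at most $\mathcal A$ in
total. The second statement follows in the same way.
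\end{proof}

\subsection{Counting the phases}

For the analysis, a rule may attach an \emph{allowance} $a(b)\ge0$ to
each batch.

\begin{definition}\label{def:stable}
A rule is \emph{$C$-stable} if the following holds for all $Z>0$. Start
the rule in any state whose reservation has length at most $Z$. Let
$N\ge1$ further batches arrive in uniformly random order, and suppose
the old and further clients together have a solution of cost at most
$Z$. Then, with probability at least $1/2$, every prefix of at most
$\lceil N/2\rceil$ further batches has total charge at most $CZ$ or
total allowance greater than $Z$.
\end{definition}

\begin{lemma}[Total budget]\label{lem:phases}
For a $C$-stable rule in batched random order,
\[
 \E[\mathcal Z]\le O(\log(2B))\,\OPT+2\,\E\Bigl[\sum_ba(b)\Bigr].
\]
\end{lemma}
\begin{proof}
Fix a power of two $Z$. Let $T$ be the largest $t$ such that the first
$t$ batches have optimum at most $Z$. Every phase with budget $Z$ lies
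within the first $T$ batches. The optimum is monotone in the client set,
so the event $T=t$ depends only on the set of the first $t$ batches and
on the next batch, if any. Condition on $T$ and on the sequence of
batches after position $T$. The first $T$ batches are still in
uniformly random order.

Consider a phase with budget $Z$ whose restart occurs at position $T-N$.
Its \emph{window} consists of the batches after that restart, up to and
including the one causing the next restart. Call the phase \emph{good}
if one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item it is the last phase with budget $Z$;
\item the rule serves at least $\lceil N/2\rceil$ batches in it;
\item its window has total allowance greater than $Z$.
\end{enumerate}
If (a) and (b) fail, then $N\ge1$, and the window is a prefix of at most
$\lceil N/2\rceil$ batches with charge greater than $CZ$. By stability,
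each phase is therefore good with probability at least $1/2$, given the
history at its start. The expected number of phases is thus at most
twice the expected number of good ones.

At most one phase satisfies (a). At most $1+\log_2B$ others satisfy
(b), because each of them at least halves $N$. Windows of different
phases are disjoint, so the budgets of the phases satisfying (c), over
all $Z$, sum to at most $\sum_ba(b)$. Finally, every budget is at most
$2\alpha\OPT$, and the powers of two up to this value sum to at most
$4\alpha\OPT$.
\end{proof}

\section{Random order}\label{sec:ro}

\begin{theorem}[Arbitrary costs and capacities]\label{thm:ro}
In random order there is a polynomial-time $O(\log(2n))$-competitive
algorithm. With doubled capacities there is an $O(1)$-competitive one.
\end{theorem}

\subsection{The rule and its investments}

Let $\delta_\varphi(x)$ be the distance from $x$ to the nearest free
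slot in a facility of cost at most $\varphi$, or $\infty$ if there is
none. Define
\[
 \kappa(x)=\min\Bigl\{\min_{\text{anchors }(y,\varphi)}
    \bigl(d(x,y)+\delta_\varphi(y)\bigr),\
    \min_\varphi\bigl(\delta_\varphi(x)+\varphi\bigr)\Bigr\},
\]
where $\varphi$ ranges over the opening costs. This function is
$1$-Lipschitz, and $\kappa(c)\le f_c$ whenever facility $c$ is not full.

The charge of client $v$ is $\kappa(v)$, and its allowance is zero. The
rule takes two steps, both using the values of $\kappa$ and $\delta$ at
the arrival of $v$.
\begin{enumerate}
\item \emph{Serve.} If an existing anchor attains $\kappa(v)$, use it.
Otherwise create the anchor $(v,\varphi)$ attaining $\kappa(v)$. Reserve
a slot in the first facility on the anchor's list that is not full.
\item \emph{Invest.} If $\kappa(v)>0$, let $\psi$ be the smallest
opening cost with $\delta_\psi(v)\le\kappa(v)/2$, if there is one.
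Create the anchor $(v,\psi)$ with probability $\kappa(v)/(2\psi)$.
\end{enumerate}
Since $\kappa(v)\le\delta_\psi(v)+\psi$, we have $\psi\ge\kappa(v)/2$,
so the probability is at most one. The rule is orderly, and the
expected cost of the anchors created for $v$ is at most
$\frac32\kappa(v)$. Moreover, an earlier anchor $(y,\psi)$ satisfies
$\kappa(v)\le d(v,y)+\delta_\psi(y)\le2d(v,y)+\delta_\psi(v)$. Hence
\begin{equation}\label{eq:far}
 d(v,y)\ge\kappa(v)/4\qquad\text{for every earlier anchor }(y,\psi).
\end{equation}

\subsection{Serving half of the remaining clients}

\begin{lemma}\label{lem:half}
Start the rule from any set of anchors and any reservation of length
$W$. Let $N\ge1$ further clients arrive in uniformly random order.
Suppose a solution for all old and further clients has connection cost
$R$ and opening cost $F$. Then the first $h=\lceil N/2\rceil$ arrivals
have expected total charge at most $38(R+W)+80F$.
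\end{lemma}
\begin{proof}
Consider the augmenting paths at the start. For a facility $c$ at which
$k_c\ge1$ of them end, let $\rho_c$ be twice their average length. Let
$A_c$ be the set of clients whose path ends at $c$ and has length at
most $\rho_c$. These quantities stay fixed throughout the proof. By
Markov's inequality and~\eqref{eq:paths},
\[
 |A_c|\ge k_c/2,\qquad\sum_ck_c\rho_c\le2(R+W).
\]
For $0\le t<h$, let $\kappa_t$ be the function $\kappa$ after $t$
arrivals, and let $K_t$ be their total charge. Call $v\in A_c$
\emph{overcharged} at time $t$ if $c$ is not full and
$\kappa_t(v)>8\rho_c$. Let $Y_t$ be the charge of the next client if it
is overcharged, and zero otherwise.

\medskip\noindent\emph{(1) Overcharged clients.}
An overcharged client $v\in A_c$ has
$\delta_{f_c}(v)\le\rho_c<\kappa_t(v)/2$. So $\psi$ exists and
$\psi\le f_c$, and the investment of $v$ has expected cost
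$\kappa_t(v)/2$. Any two clients of $A_c$ are within distance
$2\rho_c<\kappa_t(v)/4$. By~\eqref{eq:far}, no earlier anchor of cost
$\psi$ is located at a client of $A_c$. Thus the overcharged clients of
$A_c$ invest successfully at most once for each $\psi\le f_c$. These
values are powers of two, so they sum to at most $2f_c$. Therefore
\begin{equation}\label{eq:over}
 \E\Bigl[\sum_{t<h}Y_t\Bigr]\le4F.
\end{equation}

\noindent\emph{(2) The next client.}
At time $t$ the reservation has length at most $W+K_t$. Since no new
endpoints appear, at most $k_c$ current paths end at $c$, and none does
if $c$ is full. The Lipschitz property and~\eqref{eq:paths} give
\begin{equation}\label{eq:sum}
 \sum_{v\text{ remaining}}\kappa_t(v)
 \le R+W+K_t+\sum_{c\text{ not full}}k_c\,\kappa_t(c).
\end{equation}
Fix $c$ that is not full. Each $v\in A_c$ satisfies
\[
 \kappa_t(c)\le\rho_c+\kappa_t(v)
 \le9\rho_c+\kappa_t(v)\mathbf1_{\{v\text{ overcharged}\}}.
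\]
If at least $|A_c|/4\ge k_c/8$ clients of $A_c$ remain, averaging over
them yields
\[
 k_c\,\kappa_t(c)\le9k_c\rho_c
 +8\sum_{v\in A_c\text{ remaining, overcharged}}\kappa_t(v).
\]
Otherwise we use $k_c\kappa_t(c)\le k_cf_c$. This case is unlikely.
Since $t<N/2$, the number of arrived clients of $A_c$ is hypergeometric
with mean at most $|A_c|/2$ and variance at most $|A_c|/4$. By
Chebyshev's inequality, it exceeds $3|A_c|/4$ with probability at most
$4/|A_c|\le8/k_c$. This case thus contributes at most $8f_c$ in
expectation.

The next client is uniform among the $N-t$ remaining ones. Dividing
\eqref{eq:sum} by $N-t$ and taking expectations gives
\[
 \E[K_{t+1}]\le\Bigl(1+\frac1{N-t}\Bigr)\E[K_t]
  +\frac{19(R+W)+8F}{N-t}+8\,\E[Y_t].
\]

\noindent\emph{(3) The recurrence.} Since $h\le(N+1)/2$,
\begin{equation}\label{eq:product}
 \prod_{t<h}\Bigl(1+\frac1{N-t}\Bigr)=\frac{N+1}{N-h+1}\le2,
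 \qquad\sum_{t<h}\frac1{N-t}\le1.
\end{equation}
With~\eqref{eq:over}, this gives $\E[K_h]\le2\bigl(19(R+W)+8F+32F\bigr)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ro}]
If $W\le Z$ and $R+F\le Z$, the bound of Lemma~\ref{lem:half} is at most
$118Z$. By Markov's inequality the rule is $C$-stable for $C=236$. Run
it with restarts. The charges it accepts total at most $C\mathcal Z$, so
$\E[\mathcal A]\le\frac32C\,\E[\mathcal Z]$. Lemmas~\ref{lem:cost}
and~\ref{lem:phases} give $\E[\ALG]=O(\log(2n))\OPT$.

With doubled capacities, run two copies of the rule without restarts,
each with the original capacities. Send the clients to the copies
alternately. Each copy's input is distributed as a prefix, of length at
most $\lceil n/2\rceil$, of a random order of all clients. By
Lemma~\ref{lem:half} with $W=0$, its expected charge is $O(\OPT)$. The
second part of Lemma~\ref{lem:cost} completes the proof.
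\end{proof}

\section{Batched random order}\label{sec:batch}

\begin{theorem}[Uniform costs and arbitrary capacities]\label{thm:batch}
Suppose all opening costs equal $f$. In batched random order there is a
polynomial-time $O(\log(2B))$-competitive algorithm. With doubled
capacities there is an $O(\beta)$-competitive one, with $\beta$ as
in~\eqref{eq:beta}.
\end{theorem}

\subsection{The rule and its allowances}

We use~\cite[Theorem~3.1]{GLR26}. It gives an algorithm for the
uncapacitated problem with uniform cost $f>0$ that opens facilities
only at arrived clients and knows neither $n$ nor $B$. In batched random
order, its expected cost is $O(\beta)$ times the uncapacitated optimum.
That optimum is at most our $\OPT$.

Simulate this algorithm on every batch, including those that cause
restarts. Whenever it opens a facility at $y$, create the anchor
$(y,f)$. Let $y(v)$ be the point to which it connects $v$, and set
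$a(b)=\sum_{v\in b}d(v,y(v))$. If $f=0$, simply create an anchor at
every client. In both cases,
\begin{equation}\label{eq:source}
 \E\Bigl[\mathcal A+\sum_ba(b)\Bigr]\le O(\beta)\,\OPT.
\end{equation}
To serve $b$, choose distinct free slots $s(v)$ minimizing
$\sum_{v\in b}d(y(v),s(v))$. Break ties by minimizing the sum of their
facility indices. The charge is $a(b)$ plus this minimum.

The rule is orderly, because a free slot earlier on the list of $y(v)$
would improve the choice. The endpoints $e(v)$ are a feasible choice,
so the charge of $b$ is at most
\begin{equation}\label{eq:batchcharge}
 2a(b)+\sum_{v\in b}\ell(v),
\end{equation}
where path lengths are measured just before $b$ arrives.

\subsection{Serving half of the remaining batches}

\begin{lemma}\label{lem:batchhalf}
The rule is $10$-stable. Moreover, suppose it runs alone from the empty
reservation on the first $h=\lceil B/2\rceil$ batches. Then its expected
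charge is at most $\OPT+4\,\E[A_h]$, where $A_h$ is the total allowance
of these batches.
\end{lemma}
\begin{proof}
Start from a reservation of length $W$ with $N$ batches to come, and let
$h=\lceil N/2\rceil$. Let $A_t$ and $L_t$ be the total allowance and
total path length of the first $t$ of them. By~\eqref{eq:batchcharge},
their charge is at most $2A_t+L_t$. The next batch is uniform among the
remaining ones, so~\eqref{eq:paths} gives
\begin{equation}\label{eq:batchstep}
 \E[L_{t+1}-L_t\mid\text{history}]\le\frac{R+W+2A_t+L_t}{N-t}.
\end{equation}
For stability, assume $R,W\le Z$. Let $L'_t$ include the increment
$L_{s+1}-L_s$ only for those $s<t$ with $A_s\le Z$. Then
\[
 \E[L'_{t+1}]+4Z\le\Bigl(1+\frac1{N-t}\Bigr)\bigl(\E[L'_t]+4Z\bigr),
\]
and~\eqref{eq:product} gives $\E[L'_h]\le4Z$. With probability at least
$1/2$ we have $L'_h\le8Z$. On this event, every prefix of length
$t\le h$ with $A_t\le Z$ has charge at most $10Z$.

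For the second statement, take $W=0$ and $N=B$, and replace $A_t$ by
$A_h$ after taking expectations in~\eqref{eq:batchstep}. The same
recurrence gives $\E[L_h]\le R+2\,\E[A_h]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:batch}]
Run the rule with restarts and $C=10$. Lemmas~\ref{lem:cost}
and~\ref{lem:phases}, with~\eqref{eq:source}, bound the expected cost by
$O(\log(2B)+\beta)\OPT=O(\log(2B))\OPT$.

With doubled capacities, send the batches alternately to two copies of
the rule, each with its own simulation and no restarts. Each input is
distributed as a prefix of at most $\lceil B/2\rceil$ batches of a
random order. The simulated algorithm pays no more on a prefix than on
the whole sequence, so~\eqref{eq:source} holds for each copy.
Lemmas~\ref{lem:batchhalf} and~\ref{lem:cost} give the bound
$O(\beta)\OPT$.
\end{proof}

\section{Adversarial order}\label{sec:adv}

\begin{theorem}[Arbitrary costs and capacities]\label{thm:adv}
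There is a polynomial-time randomized algorithm that, for every arrival
order, satisfies
\[
 \E[\ALG]\le O(\log^2(2m))\,\OPT_{\rm conn}+O(\log(2mn))\,\OPT_{\rm open}.
\]
If the metric is an HST, the first coefficient is $O(\log(2m))$.
\end{theorem}

This section uses the original distances, without
Observation~\ref{obs:price}. We move each client to its nearest facility
location. This at most doubles the optimal connection cost, and undoing
the move adds at most $\OPT_{\rm conn}$.

\subsection{The algorithm and its tokens}

A \emph{hierarchy} is a rooted tree whose leaves, all at the same depth,
are the distinct facility locations. Each node $z$ has a weight
$\omega_z$ that is at least the diameter of the locations below it.
Leaves have weight zero, their parents have a common weight
$\omega_{\min}>0$, and from there on weights double at each level. Let
$\tau(x,y)$ be the weight of the lowest common ancestor of $x$ and $y$.
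An HST is a metric of the form $\tau$. By~\cite{FRT04}, for any metric
one can efficiently sample a hierarchy with
\begin{equation}\label{eq:frt}
 \E[\tau(x,y)]\le O(\log(2m))\,d(x,y)\qquad\text{for all leaves }x,y.
\end{equation}
By inserting unary nodes, we ensure that $\omega_{\min}\le f_i/u_i$
whenever $f_i>0$, and that the root has weight at least $\max_if_i$.
Put $L=\lceil\log_2(2m)\rceil$.

Each client creates a \emph{token}, which arrives at its leaf. A node
$z$ can hold tokens at the facilities below it. Let $N_z$ count the
tokens that have arrived at $z$. Once $N_z\ge1$, let $M_z$ be $N_z$
rounded up to a power of two. An \emph{epoch} of $z$ is a maximal period
in which $M_z$ is constant. A facility $i$ below $z$ is \emph{eligible}
for $z$ if
\begin{equation}\label{eq:eligible}
 f_i\le\omega_z\min\{u_i,\,LM_z\}.
\end{equation}
Let $x_{z,i}$ be the number of tokens that $z$ holds at $i$. Its
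\emph{room} $r_{z,i}$ is $u_i$ minus the number of tokens held at $i$ by
proper descendants of $z$.

Each node draws an independent, uniformly random order of the facilities
below it. When a token arrives at $z$, the node updates $N_z$ and
handles the token as follows.
\begin{enumerate}
\item If no eligible facility has $x_{z,i}<r_{z,i}$, pass the token to
the parent of $z$.
\item Otherwise, \emph{place} it at the first such facility $i$ in the
order of $z$. If $i$ now has $u_i+1$ tokens, the highest node holding a
token at $i$ \emph{evicts} one and handles it again. An eviction does
not count as an arrival.
\end{enumerate}
The evicting node is a proper ancestor of $z$, so the cascade moves
upward. Every facility is eligible for the root, which therefore never
passes a token. The cascade ends with exactly one facility having gained
a token, and we assign the client there. Thus the real load of a
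facility always equals its number of tokens and is at most its capacity.

Regard a placement and the resulting removal as one operation. Then
rooms never increase, and $z$ evicts from $i$ exactly when $r_{z,i}$
decreases while $x_{z,i}=r_{z,i}$. So a node's behavior depends only on
its own order and on its \emph{input}, the sequence of token arrivals
and unit decreases of its rooms. By induction from the leaves, the input
of $z$ is determined by the clients and by the orders of its proper
descendants. In particular, it is independent of the order of $z$.

\subsection{Bounding the traffic}

Fix the hierarchy and a comparison solution with opening cost $F$ and
connection cost $R_\tau$ measured in $\tau$. Let $k_c$ be the load of
its facility $c$. From now on, $N_z$ denotes the final count, and
$S=\sum_z\omega_zN_z$.

\begin{lemma}\label{lem:traffic}
In every execution, $S\le2R_\tau+4F+2(3+\log_2n)F/L$.
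\end{lemma}
\begin{proof}
For a nonroot node $z$, let $O_z$ count the tokens that it passes up,
and let $\omega_z^+$ be the weight of its parent. Then
$S=\sum_z\omega_z^+O_z$. Let $\mathrm{out}_z$ count the clients located
below $z$ that the comparison solution serves elsewhere. We claim that
\begin{equation}\label{eq:overflow}
 O_z\le\mathrm{out}_z+\sum_{c:\ \omega_zu_c<f_c}k_c
 +\sum_{c:\ 0<\omega_zL<f_c}\min\Bigl\{n,\frac{f_c}{\omega_zL}\Bigr\},
\end{equation}
where $c$ ranges over the comparison facilities below $z$.

Consider the last moment at which $z$ passes a token. Suppose some $c$
with $f_c\le\omega_zu_c$ is ineligible at that moment. Then $\omega_z>0$
and $O_z\le M_z<f_c/(\omega_zL)$. Also $O_z\le n$, so the last sum
covers $O_z$.

Otherwise, each $c$ with $f_c\le\omega_zu_c$ is filled with
$u_c\ge k_c$ tokens held by $z$ and its descendants. Every token created
below $z$ is either held in this subtree or has been passed up by $z$.
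So $O_z$ is at most the number of clients below $z$ minus the loads of
these facilities. This difference is covered by the first two terms,
which proves~\eqref{eq:overflow}.

Multiply by $\omega_z^+$ and sum over $z$.
\begin{itemize}
\item A client at $x$ served at $y$ contributes at most $2\tau(x,y)$
through the first term.
\item In the second term, every relevant node has
$\omega_z^+\le2f_c/u_c$. For a leaf this holds by the choice of
$\omega_{\min}$. The geometric sum for $c$ is at most
$4k_cf_c/u_c\le4f_c$.
\item In the third term, $c$ contributes $2\min\{\omega_zn,f_c/L\}$ for
each ancestor with $0<\omega_z<f_c/L$. At most $1+\log_2n$ of these
have $\omega_zn>f_c/L$. The others contribute at most $4f_c/L$
together.\qedhere
\end{itemize}
\end{proof}

\subsection{Bounding the evictions}

\begin{lemma}\label{lem:evict}
Conditional on its input, node $z$ makes $O(L)N_z$ placements in
expectation.
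\end{lemma}
\begin{proof}
Each placement follows an arrival or an eviction. Fix an epoch with
$M_z=M$. We show that it has $O(LM)$ evictions in expectation. This
suffices, since the values of $M$ over all epochs sum to at most $4N_z$.

During the epoch, the eligible set is fixed and $z$ holds at most $M$
tokens. An eviction from a facility where $z$ has not yet placed a token
in this epoch removes a token placed in an earlier epoch. There are at
most $M$ such evictions.

Consider any other eviction, from facility $i$. When $z$ placed a token
at $i$ in this epoch, each earlier eligible facility $j$ had
$x_{z,j}=r_{z,j}$. This equality persists. It also holds for $i$ just
before the eviction. At that moment, therefore,
\begin{equation}\label{eq:early}
 \sum_{j\text{ eligible},\ j\preceq i}r_{z,j}\le M,
\end{equation}
where $\preceq$ is the order of $z$.

Now fix a decrease of the room of an eligible facility $i$, with
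$r_{z,i}\le M$ just before it. At that moment let
\[
 Q=\sum_{j\text{ eligible}}\min\{r_{z,j},M\}.
\]
The input determines all these rooms. We claim that~\eqref{eq:early}
has probability at most $\min\{1,11M/Q\}$, and we may assume $Q\ge2M$.

Generate the order by independent uniform labels in $[0,1]$, and
condition on the label $t$ of $i$. Let $Y$ be the sum of
$\min\{r_{z,j},M\}$ over the eligible facilities with smaller labels.
Using $1-e^{-s}\ge s/2$ for $s\in[0,1]$, we get
\[
 \Pr(Y\le M)\le e\,\E\bigl[e^{-Y/M}\bigr]
 \le e\exp\Bigl(-\frac{t(Q-M)}{2M}\Bigr)
 \le e\exp\Bigl(-\frac{tQ}{4M}\Bigr).
\]
Integrating over $t$ gives at most $4eM/Q\le11M/Q$, as claimed.

Each such decrease lowers $Q$ by one. During the epoch, $Q$ never
increases and is at most $mM$. The expected number of these evictions is
therefore at most
\[
 \sum_{Q=1}^{mM}\min\{1,11M/Q\}\le M+11M\ln m.\qedhere
\]
\end{proof}

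\begin{proof}[Proof of Theorem~\ref{thm:adv}]
Let $P$ be the sum of $\omega_z$ over all placements, where $z$ is the
placing node. By Lemma~\ref{lem:evict}, $\E[P]=O(L)\,\E[S]$. A placement
by $z$ moves a token between two locations below $z$. Within a cascade,
each move starts where the previous one ended. So the connection cost is
at most $P$.

A facility $i$ that is full at the end has received at least $u_i$
placements. Each was made by a node with $\omega_z\ge f_i/u_i$,
by~\eqref{eq:eligible}. These facilities cost at most $P$ in total.

Within an epoch, a node gets past an eligible facility only if that
facility is full. So in each epoch it uses at most one facility that is
not full at the end. By~\eqref{eq:eligible}, this facility costs at most
$\omega_zLM_z$. Over all nodes and epochs, these costs sum to at most
$4LS$.

By Lemma~\ref{lem:traffic}, the expected cost for a fixed hierarchy is
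therefore
\[
 O(L)\,\E[S]\le O(L)\,R_\tau+O(L+\log(2n))\,F.
\]
This proves the bound for HSTs. For a general metric, average over the
hierarchy using~\eqref{eq:frt}.
\end{proof}

\section{Lower bounds}

\begin{theorem}\label{thm:lower}
For all $n\ge B\ge1$, every randomized algorithm has competitive ratio
$\Omega(\log(2B))$ in batched random order, even with uniform opening
costs. For $n=B$, the instance is an HST with $m=n$ facilities. With
doubled capacities, the ratio is $\Omega(\beta)$.
\end{theorem}
\begin{proof}
The last statement is the uncapacitated lower bound
of~\cite[Theorem~5.3]{GLR26}, which applies when every capacity is $n$.

For the first statement, we may assume $B\ge2$. Take points
$p_0,\dots,p_B$ at pairwise distance one, with a facility of capacity
one at each of $p_1,\dots,p_B$. Create a singleton batch at $p_0$, and
one at each of $p_1,\dots,p_B$ except a uniformly random point. If
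$n>B$, add a facility of capacity $n-B$ at distance $B$ from all these
points. Put $n-B$ clients at its location and add them to the batch of
$p_0$. With opening cost $1/(B+1)$, we have $\OPT\le2$.

Suppose the batch of $p_0$ has arrived and $k\ge2$ of the points
$p_1,\dots,p_B$ are still unrequested. Then $B-k+1$ clients have arrived
at the points $p_j$. Unless one was sent to the distant facility, some
unrequested point has a full facility. Designate such a point, or any
unrequested point if there is none. The next request is uniform among
the $k$ unrequested points, so it hits the designated one with
probability $1/k$.

The algorithm pays at least the number of hits. Indeed, either it sends
a client to the distant facility at cost $B$, or each hit costs at least
one. With probability at least $1/2$, the batch of $p_0$ is among the
first $\lceil B/2\rceil$. Hence
\[
 \E[\ALG]\ge\frac12\sum_{k=2}^{\lfloor B/2\rfloor+1}\frac1k
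 =\Omega(\log(2B)).
\]
Some fixed choice of the omitted point attains this bound.
\end{proof}

Taking $B=n$ shows that Theorem~\ref{thm:ro} is tight. Since some fixed
order is at least as costly as a random one, it also gives the lower
bound $\Omega(\log m)$ for adversarial order on HSTs.

\begin{thebibliography}{BBGN14}
\bibitem[ABFP13]{ABFP13} Y.~Azar, U.~Bhaskar, L.~Fleischer, and
D.~Panigrahi. Online mixed packing and covering. In \emph{SODA}, 2013.
\bibitem[ASS17]{ASS17} H.-C. An, M.~Singh, and O.~Svensson. LP-based
algorithms for capacitated facility location. \emph{SIAM J. Comput.},
46(1), 2017.
\bibitem[BBGN14]{BBGN14} N.~Bansal, N.~Buchbinder, A.~Gupta, and J.~Naor.
A randomized $O(\log^2k)$-competitive algorithm for metric bipartite
matching. \emph{Algorithmica}, 68(2), 2014.
\bibitem[BGG12]{BGG12} M.~Bansal, N.~Garg, and N.~Gupta. A
5-approximation for capacitated facility location. In \emph{ESA}, 2012.
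\bibitem[CCMS18]{CCMS18} M.~Cygan, A.~Czumaj, M.~Mucha, and P.~Sankowski.
Online facility location with deletions. In \emph{ESA}, 2018.
\bibitem[FMV26]{FMV26} J.~Fakcharoenphol, P.~Manurangsi, and
P.~Vajanopath. $O(1)$-competitive stochastic online metric matching in
general metrics. arXiv:2611.39159, 2026.
\bibitem[Fot08]{Fot08} D.~Fotakis. On the competitive ratio for online
facility location. \emph{Algorithmica}, 50(1), 2008.
\bibitem[FRT04]{FRT04} J.~Fakcharoenphol, S.~Rao, and K.~Talwar. A tight
bound on approximating arbitrary metrics by tree metrics.
\emph{J. Comput. Syst. Sci.}, 69(3), 2004.
\bibitem[GKL22]{GKL22} A.~Gupta, G.~Kehne, and R.~Levin. Random order
online set cover is as easy as offline. In \emph{FOCS 2021}, 2022.
\bibitem[GLR26]{GLR26} F.~Grandoni, S.~Leonardi, and M.~Russo. Metric
facility location under batched random order. arXiv:2611.04920, 2026.
\bibitem[HJ26]{HJ26} Y.~Huang and S.~H.-C. Jiang. The power of arrival
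times in random-order online facility location. arXiv:2607.10564, 2026.
\bibitem[JV01]{JV01} K.~Jain and V.~V. Vazirani. Approximation
algorithms for metric facility location and $k$-median problems using
the primal-dual schema and Lagrangian relaxation. \emph{J. ACM}, 48(2),
2001.
\bibitem[KMV94]{KMV94} S.~Khuller, S.~G. Mitchell, and V.~V. Vazirani.
On-line algorithms for weighted bipartite matching and stable marriages.
\emph{Theor. Comput. Sci.}, 127(2), 1994.
\bibitem[KNR23]{KNR23} H.~Kaplan, D.~Naori, and D.~Raz. Almost tight
bounds for online facility location in the random-order model. In
\emph{SODA}, 2023.
\bibitem[KP93]{KP93} B.~Kalyanasundaram and K.~Pruhs. Online weighted
matching. \emph{J. Algorithms}, 14(3), 1993.
\bibitem[KP00]{KP00} B.~Kalyanasundaram and K.~Pruhs. The online
transportation problem. \emph{SIAM J. Discrete Math.}, 13(3), 2000.
\bibitem[KPS23]{KPS23} B.~Kalyanasundaram, K.~Pruhs, and C.~Stein. A
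randomized algorithm for online metric $b$-matching.
\emph{Oper. Res. Lett.}, 51(6), 2023.
\bibitem[Mey01]{Mey01} A.~Meyerson. Online facility location. In
\emph{FOCS}, 2001.
\bibitem[MNP06]{MNP06} A.~Meyerson, A.~Nanavati, and L.~Poplawski.
Randomized online algorithms for minimum metric bipartite matching. In
\emph{SODA}, 2006.
\bibitem[MP03]{MP03} M.~Mahdian and M.~P\'al. Universal facility
location. In \emph{ESA}, 2003.
\bibitem[PT26]{PT26} B.~Peng and Z.~G. Tang. Random-order online
facility location beyond uniform opening costs. arXiv:2607.22496, 2026.
\bibitem[PTW01]{PTW01} M.~P\'al, \'E.~Tardos, and T.~Wexler. Facility
location with nonuniform hard capacities. In \emph{FOCS}, 2001.
\bibitem[Rag16]{Rag16} S.~Raghvendra. A robust and optimal online
algorithm for minimum metric bipartite matching. In
\emph{APPROX/RANDOM}, 2016.
\end{thebibliography}

\end{document}
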